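\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A transference principle for Sidon sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to pass from the random sequences of Erd\H os and R\'enyi to Sidon sequences, for every growth exponent below Ruzsa's $\sqrt2-1$. Given polynomially many families of configurations of bounded size, each likely to be met by the random sequence in a non-degenerate way, one Sidon sequence meets all but finitely many of them. This also holds for $B_h$ sequences and inside a prescribed set of integers.

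It follows that every sequence in which each large $n$ has at least $n^{1.76}$ representations as a sum of three terms contains a Sidon basis of order $3$, and that there are $B_h$ bases of order $2h-1$.

We also prove that a random sequence with density $x^{-\gamma}$ almost surely contains a Sidon basis of order $3$ with polynomially many representations if and only if $\gamma<1/3$.
\end{abstract}

\maketitle

\section{Introduction}
A sequence $A$ of positive integers is a $B_h$ sequence if a sum of $h$ of its elements determines the summands up to order, and it is a Sidon sequence if this holds for $h=2$. It is a basis of order $k$ if every large integer is a sum of $k$ of its elements. Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} asked for a Sidon basis of order $3$.

Most attacks on this problem started from the space $\mathcal S(\gamma)$ of Erd\H os and R\'enyi \cite{ER}, in which each $x$ is selected independently with probability $x^{-\gamma}$. For $\gamma>2/3$ few elements take part in repeated sums, and they can be deleted. To obtain a basis of order $3$ one needs $\gamma<2/3$, and there a typical element takes part in many repeated sums. The problem is thus a case of a broader one.

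\begin{ques}\label{Q}
Let $\gamma<2/3$. Suppose that for each $n$ a random sequence in $\mathcal S(\gamma)$ is likely to contain a member of a family $E_n$ of $k$-tuples. Is there a Sidon sequence containing a member of $E_n$ for all large $n$?
\end{ques}

We answer this for all $\gamma>2-\sqrt2=0.585\ldots$, under a non-degeneracy condition. A \emph{$B_h$-form} is a non-zero form $u\cdot b=u_1b_1+\dots+u_kb_k$ with integer coefficients, such that the positive coefficients have sum at most $h$ and the negative ones have sum at least $-h$.

\begin{defn}\label{adm}
Let $H,\mathcal N\subset\N$ and fix $h\ge2$, $k\ge1$. A family $(\mu_n)_{n\in\mathcal N}$ of probability measures on $H^k$ is \emph{$\gamma$-admissible} if there are $\varepsilon,C>0$ such that $\mu_n$ is supported on $[n^\varepsilon,n^{1/\varepsilon}]^k$ and
\begin{itemize}
\item[(S)] $\mu_n(b_j=y_j\text{ for all }j\in I)\le C\prod_{j\in I}y_j^{-\gamma}$ for all $I\subset\{1,\dots,k\}$ and all $y_j\in H$;
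\item[(N)] $\mu_n(u\cdot b=v)\le Cn^{-\varepsilon}$ for every $B_h$-form $u$ and every $v\in\Z$.
\end{itemize}
\end{defn}

Condition (S) says that $\mu_n$ is spread, in the sense used in the theory of thresholds (see \cite{FKNP}). It follows from the hypothesis of Question \ref{Q}. Indeed, suppose that the members of $E_n$ have distinct entries and that the random sequence contains one of them with probability at least $1/2$. Condition on this event and let $\mu_n$ be the law of the first such member. Then (S) holds with $C=2$.

Some condition like (N) is needed. The uniform measure on the solutions of $b_1+b_2=b_3+b_4$ with distinct $b_j\in[n,2n]$ satisfies (S) with $\gamma=3/4$, and no Sidon sequence contains such a solution.

Put $c_h=\sqrt{(h-1)^2+1}-(h-1)$. Thus $c_2=\sqrt2-1$ and $\frac1{2h-1}<c_h<\frac1{2h-2}$. Our main result is the following.

\begin{thm}\label{main}
Let $0<\beta\le1$ and let $H\subset\N$ satisfy $H(x)\le x^{\beta+o(1)}$. Let $\gamma>(1-c_h)\beta$. For every $\gamma$-admissible family $(\mu_n)$ on $H^k$ there is a $B_h$ sequence $A\subset H$ such that $\mu_n(A^k)>0$ for all large $n\in\mathcal N$.
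\end{thm}

Take $H=\N$, $k=1$ and $\mu_n$ uniform on $[n,n+n^\gamma]$. The conclusion then forces $A(x)\gg x^{1-\gamma}$. So for $h=2$ the range $\gamma>2-\sqrt2$ cannot be lowered without improving the exponent $\sqrt2-1$ of Ruzsa \cite{Ru}, which has been the record for infinite Sidon sequences since 1998.

The first application says that any basis with enough representations contains a Sidon basis. No arithmetic information about the basis is used, and one may prescribe which representations are allowed.

\begin{thm}\label{sub}
Let $H(x)\le x^{\beta+o(1)}$ with $0<\beta\le1$, and let $k=2h-1$ and $\kappa>k(1-c_h)\beta$. For each $n\in\mathcal N$ let $E_n\subset H^k$ be a set of at least $n^\kappa$ solutions of $b_1+\dots+b_k=n$. Then there is a $B_h$ sequence $A\subset H$ with $E_n\cap A^k\ne\emptyset$ for all large $n\in\mathcal N$.
\end{thm}

For $h=2$ and $\beta=1$ the condition is $\kappa>6-3\sqrt2=1.757\ldots$. In general $k(1-c_h)<k-1$, so the theorem applies whenever $|E_n|\ge n^{k-1-o(1)}$. This is the case for $H=\N$. By Vinogradov's theorem \cite[Chapter 3]{V} it is also the case when $H$ is the set of primes and $n$ is odd.

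\begin{cor}\label{primes}
For every $h\ge2$ there is a $B_h$ basis of order $2h-1$. There is also a $B_h$ sequence of primes such that every large odd integer is a sum of $2h-1$ of its elements.
\end{cor}

The entries of a tuple in Theorem \ref{main} may have very different sizes. This lets us treat the fractional orders introduced by Cilleruelo \cite{C2}. For $0<\omega<1$, a sequence is a basis of order $k-1+\omega$ if every large $n$ is a sum of $k$ of its elements, one of them at most $n^\omega$.

\begin{cor}\label{frac}
There is a $B_h$ basis of order $k-1+\omega$ whenever $k-1+\omega>1/c_h$. In particular there is a Sidon basis of order $2+\omega$ for every $\omega>\sqrt2-1$.
\end{cor}

When $H$ has no more repeated sums and differences than a random set of its size, the method reaches a best possible exponent. We write $r_A(n)$ for the number of triples in $A^3$ with sum $n$.

\begin{thm}\label{reg}
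Let $2/3<\beta<1$ and $H\subset\N$. Suppose that, uniformly for $d\ne0$, each of the equations $b+b'=d$ and $b-b'=d$ has at most $x^{2\beta-1+o(1)}$ solutions in $H\cap[1,x]$. Suppose also that $r_H(n)\ge n^{3\beta-1-o(1)}$. Then there are $\zeta>0$ and a Sidon sequence $A\subset H$ with $r_A(n)\gg n^\zeta$.
\end{thm}

\begin{cor}\label{random}
Let $0<\gamma<1$. The probability that a random sequence in $\mathcal S(\gamma)$ contains a Sidon sequence $A$ with $r_A(n)\gg n^\zeta$ for some $\zeta>0$ is $1$ if $\gamma<1/3$, and it is $0$ if $\gamma\ge1/3$.
\end{cor}

We recall the earlier work. Sidon bases of orders $7$, $5$, $4$ and $3+\varepsilon$ were obtained by Deshouillers and Plagne \cite{DP}, Kiss \cite{K}, Kiss, Rozgonyi and S\'andor \cite{KRS}, and Cilleruelo \cite{C2}. Pilatte \cite{P} reached order $3$, and Niu \cite{N} reached order $2+\omega$ for $\omega>0.9473$. These last two proofs depend on Sawin's theorem \cite{S} about products of irreducible polynomials in residue classes.

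For $B_h$ bases, Kiss and S\'andor \cite{KS} obtained order $2h$ and raised the question of order $2h-1$. Pilatte remarked that his argument should extend to that case. Dense Sidon sequences of primes are studied by Bailleul and Riblet \cite{BR}. Sidon subsequences of random sequences are studied in \cite{KLMR} and \cite{FRS}, where growth exponents above $1/3$ are obtained for $\gamma<1/6$.

We do not improve Ruzsa's exponent. We also do not decide whether there are $B_h$ bases of order $h+1$ for $h\ge3$, or whether a random sequence with $1/3\le\gamma<2/3$ contains any Sidon basis of order $3$.

Like the constructions of Ruzsa \cite{Ru}, Cilleruelo \cite{C1} and Pilatte \cite{P}, ours gets the $B_h$ property from unique factorization. We use the discrete logarithms of irreducible polynomials from \cite{C1}, and the exponent $c_h$ arises from the same calculation as there.

The new step is to cut the set of logarithms into many pieces and to translate the pieces independently at random. A second moment argument shows that $k$ translated pieces meet the support of $\mu_n$ with probability $n^{-o(1)}$. We then use enough pieces to make failure very unlikely. The only arithmetic input is Weil's bound, so we get in particular a proof of Pilatte's theorem which avoids \cite{S}.

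Independent translations would normally destroy the $B_h$ property. We prevent this with a system of labels, which forces each piece to occur equally often on the two sides of a repeated sum, apart from very small terms. The translations then cancel. The labels play a role similar to that of the auxiliary digits in \cite{P}, but they have to be compatible with arbitrary measures.

Section \S2 describes the finite groups that we use. In \S3 we build the probabilistic space and the labels. Theorem \ref{main} and its applications are proved in \S4, and Theorem \ref{reg} in \S5. The calculations of expected values are collected in \S6.

\subsection{General notation}
We use the following conventions.

$\bullet$ $A(x)$ is the number of elements of $A$ up to $x$, and $[k]=\{1,\dots,k\}$.

$\bullet$ $\T=\mathbb R/\Z$, and $\|x\|$ is the distance from $x$ to the nearest integer.

$\bullet$ $|\nu|$ is the total mass of a finitely supported measure $\nu$, and $\|\nu\|_2^2=\sum_b\nu(b)^2$.

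$\bullet$ The symbols $\ll$, $\gg$, $O$ and $o$ refer to large values of the variable. They may depend on all the fixed parameters.

\section{The modular ingredient}
In \S2 and \S3 we fix $h$, $k$, a set $H$ with $H(x)\le x^{\beta+o(1)}$, and a $\gamma$-admissible family $(\mu_n)$. We also fix numbers $c$ and $\beta_1$ with
\begin{equation}\label{par}
0<c<\frac1{2h-2},\qquad \beta_1>\beta,\qquad (1-c)\beta_1<\gamma<\beta.
\end{equation}

\subsection{Levels}
For each $j\ge2$ choose an irreducible polynomial $P_j\in\mathbb F_2[t]$ of degree $j$, and put $q_j=2^j-1$. Choose an isomorphism $\lambda_j$ from the cyclic group $(\mathbb F_2[t]/P_j)^*$ onto $q_j^{-1}\Z/\Z\subset\T$. For each \emph{level} $\ell$ put
$$M_\ell=P_2\cdots P_\ell,\qquad m_\ell=\deg M_\ell,\qquad Q_\ell=2^{m_\ell},\qquad N_\ell=Q_\ell^{1/\beta_1},$$
and let $H_\ell=H\cap(N_{\ell-1},N_\ell]$. Since $m_\ell\sim\ell^2/2$, we have $N_{\ell-1}=N_\ell^{1-o(1)}$. The map $\lambda=(\lambda_2,\dots,\lambda_\ell)$ identifies $(\mathbb F_2[t]/M_\ell)^*$ with the group
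$$G_\ell=\prod_{j=2}^\ell q_j^{-1}\Z/\Z\subset\T^{\ell-1},\qquad Q_\ell/2\le|G_\ell|\le Q_\ell.$$

Let $X_\ell$ be the set of irreducible polynomials of degree $a_\ell=\lfloor cm_\ell\rfloor$, so that $|X_\ell|=Q_\ell^{c-o(1)}$. We only use large levels. For these the sets $X_\ell$ are disjoint and the elements of $X_\ell$ are coprime to $M_\ell$. We need the following standard consequence of the Riemann hypothesis for curves (see \cite[Chapter 4]{Ro}).

\begin{thm}[Weil]\label{weil}
If $\chi$ is a non-principal Dirichlet character modulo $M\in\mathbb F_2[t]$, then the sum of $\chi(f)$ over the irreducible polynomials $f$ of degree $a$ is $O(2^{a/2}\deg M)$, with an absolute constant.
\end{thm}

\subsection{Generations}
We say that $n$ has \emph{generation} $r$ if $2^{r-1}<n\le2^r$. A \emph{level vector of generation $r$} is a vector $(\ell_1,\dots,\ell_k)$ with
\begin{equation}\label{gen}
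2^{\varepsilon(r-1)}\le N_{\ell_j}\le2^{2r/\varepsilon},\qquad j\in[k].
\end{equation}
Its entries have order $\sqrt r$. For each large $n\in\mathcal N$ of generation $r$, the pigeonhole principle gives such a vector with $\mu_n(H_{\ell_1}\times\dots\times H_{\ell_k})\gg r^{-k/2}$. We fix one, call it the level vector of $n$, and let $\mu_n^*$ be the restriction of $\mu_n$ to this product.

\begin{lem}\label{anti}
There is $\varepsilon_1>0$ such that $\mu_n^*(u\cdot b=v)\ll n^{-\varepsilon_1}$ for all $v\in\Z$, provided that $u\ne0$ is an integer multiple of a $B_h$-form or has at most $2h-2$ non-zero coefficients.
\end{lem}
\begin{proof}
The first case follows from (N). In the second case let $I$ be the support of $u$, let $j\in I$ have the largest level, and put $N=N_{\ell_j}\ge n^\varepsilon$. The equation determines $b_j$ from the other $b_i$ with $i\in I$. By (S),
$$\mu_n^*(u\cdot b=v)\le N^{-\gamma+o(1)}\prod_{i\in I\setminus\{j\}}N_{\ell_i}^{\beta-\gamma+o(1)}\le N^{(2h-2)(\beta-\gamma)-\beta+o(1)}.$$
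The exponent is negative, because $\beta-\gamma<c\beta$ by \eqref{par}.
\end{proof}

\section{The probabilistic space and some new tools}
We fix the constants
$$\delta=\varepsilon_1/5,\qquad D_0=\lceil2/\delta\rceil,\qquad D=4h(D_0+1)+1.$$
We also fix an integer $R\ge\max(2,8/\varepsilon_1,2/\varepsilon)$ so large that $\eta=2/(\varepsilon R)$ satisfies $\eta\le c\beta_1/2$. In particular $N_\ell^\eta\le Q_\ell^{c/2}$.

\subsection{Patterns and types}
Let $F$ be the number of $B_h$-forms in $k$ variables, and put
$$\Delta=\frac1{16hF},\qquad w=\frac\Delta{4h},\qquad \kappa_0=\frac{w^k}2.$$
A \emph{pattern} is a point $\pi\in(w\Z/\Z)^k$ such that $\|u\cdot\pi\|\ge\Delta$ for every $B_h$-form $u$. If $x\in\T^k$ satisfies $\|u\cdot x\|\ge2\Delta$ for all these forms, then rounding $x$ to the grid gives a pattern. Most $x\in\T^k$ have this property, so patterns exist.

\begin{lem}\label{one}
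Let $n\in\mathcal N$ be large and of generation $r$. Let $\nu$ be a restriction of $\mu_n^*$ with $|\nu|\ge2^{-r^{4/5}}$. Let $1\le L\le2^{r/R}$ and let $\alpha$ be uniform in $[0,L^{-2}]$. With probability at least $1-n^{-\delta}$ the following two statements hold.
\begin{itemize}
\item[i)] For all $I\subset[k]$ with $|I|\le2h-2$ and all $\tau\in\T^I$,
$$\nu(\|\alpha b_j-\tau_j\|\le w\text{ for all }j\in I)\ge\kappa_0|\nu|.$$
\item[ii)] For some pattern $\pi$,
$$\nu(\|\alpha b_j-\pi_j\|\le w\text{ for all }j\in[k])\ge\kappa_0|\nu|.$$
\end{itemize}
\end{lem}
\begin{proof}
Write $\widehat\nu(\alpha u)=\sum_b\nu(b)e^{2\pi i\alpha u\cdot b}$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN} there are a constant $\varepsilon_2>0$ and a finite set $\mathcal U$ of vectors as in Lemma \ref{anti}, depending only on $h$ and $k$, with the following property. If $|\widehat\nu(\alpha u)|\le\varepsilon_2|\nu|$ for all $u\in\mathcal U$, then i) holds, and $\nu(\|\alpha u\cdot b\|<2\Delta)\le8\Delta|\nu|$ for every $B_h$-form $u$.

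In that case the tuples $b$ for which $\alpha b$ rounds to a pattern carry at least half of the mass. There are at most $w^{-k}$ patterns, so ii) follows. Finally, Lemma \ref{E1} and Markov's inequality show that $|\widehat\nu(\alpha u)|\le n^{-\varepsilon_1/8}=o(|\nu|)$ for all $u\in\mathcal U$, except with probability $O(n^{-\varepsilon_1/4})$.
\end{proof}

In i) we may choose the target, but in ii) the pattern is imposed on us. We deal with this by a device taken from the hat guessing game on complete bipartite graphs \cite{BHKL}.

A \emph{colour} is a list of $k$ patterns. Let $\mathcal C$ be the set of colours. There is a \emph{left site} for each $x\in\mathcal C$ and a \emph{right site} for each map $y:\mathcal C\to\mathcal C$. A \emph{type} is a pair $(x,y)$ formed by a left site and a right site. It \emph{owns} these two sites. It prescribes the colour $y(x)$ at the site $x$ and the colour $x$ at the site $y$. We will use two properties.
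\begin{itemize}
\item[(T1)] Of two different types, each owns a site that the other does not own.
\item[(T2)] Every colouring of all the sites agrees with some type on both sites of that type.
\end{itemize}
The first is clear. For the second, let $y$ be the colouring of the left sites and let $x$ be the colour of the right site $y$.

\subsection{Teams and classes}
A \emph{profile} is a list of $D$ types. Let $r_0$ be a large constant. For each $r\ge r_0$, each level vector $(\ell_1,\dots,\ell_k)$ of generation $r$ and each profile we create
$$J_r=\lceil2^{r^{3/4}}\rceil$$
\emph{teams}. A team consists of $k$ \emph{classes}, and its $j$-th class has level $\ell_j$. Classes are just indices, and different teams have no class in common. The number of classes of level $\ell$ is $2^{O(\ell^{3/2})}=Q_\ell^{o(1)}$.

\begin{lem}\label{split}
The set $X_\ell$ can be divided into disjoint sets $X_s$, one for each class $s$ of level $\ell$, so that
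$$|X_s|=Q_\ell^{c-o(1)}\qquad\text{and}\qquad\Big|\sum_{f\in X_s}\chi(\lambda(f))\Big|\le Q_\ell^{c/2+o(1)}$$
for every $s$ and every non-trivial character $\chi$ of $G_\ell$.
\end{lem}
\begin{proof}
Assign each $f$ to a class uniformly and independently. By Hoeffding's inequality, a given character sum differs from its mean by more than $m_\ell|X_\ell|^{1/2}$ with probability at most $4e^{-m_\ell^2/4}$. This includes the trivial character. There are $Q_\ell^{1+o(1)}$ pairs $(s,\chi)$, so for some assignment no such deviation occurs. Theorem \ref{weil} bounds the means for $\chi\ne1$.
\end{proof}

We fix these sets from now on.

\subsection{The labels}
A team of generation $r$ has \emph{epoch} $e$ if $R^e<r\le R^{e+1}$. The team and its classes \emph{use} the $D$ \emph{blocks} $i=e-D,\dots,e-1$. The profile of the team assigns to it one type in each of these blocks. Put $L_i=2^{R^i}$. By \eqref{gen} and the choice of $R$, for a class of this team with level $\ell$ we have
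\begin{equation}\label{epoch}
L_{e-1}\le2^{r/R}\le N_\ell^\eta,\qquad N_\ell\le L_{e+2}.
\end{equation}

Block $i$ is a finite list of \emph{frequencies} $\alpha$, each uniform in $[0,L_i^{-2}]$. All frequencies of all blocks are independent. At each frequency, some of the classes using the block receive a non-random \emph{target} in $\T$. There are two kinds of frequencies.

\emph{First kind.} There is one frequency for each pair $(z,j)$, where $z$ is a site and $j\in[k]$. Suppose that the type of a team owns $z$. Then its $k$ classes receive as targets the entries of the $j$-th pattern in the colour prescribed at $z$. If the type does not own $z$, only the $j$-th class of the team receives a target, and this target is $0$. We write $\Gamma$ for the number of these frequencies, which is a constant.

\emph{Second kind.} At each of these frequencies, at most $2h-2$ classes of each team receive a target, which is $0$ or $1/(2h)$. We require the following property.
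\begin{itemize}
\item[(T3)] Let $S$ be a set of at most $2h$ classes using the block, with at most $2h-2$ from any one team, and let $s\in S$. Then at some frequency $s$ has target $1/(2h)$ and all other classes of $S$ have target $0$.
\end{itemize}
To arrange this, let each team choose one of its at most $3^k$ allowed assignments at random. One frequency then serves a given pair $(S,s)$ with probability at least $3^{-2hk}$. The teams using block $i$ have generation at most $R^{i+D+1}$, so there are $2^{O(R^{3i/4})}$ such pairs. Hence $O(R^{3i/4})$ frequencies suffice, and we fix a successful choice of targets. In total, the blocks used by a team of generation $r$ contain $O(r^{3/4})$ frequencies.

\begin{defn}
Let $s$ be a class of level $\ell$ and let $b\in H_\ell$. We say that $b$ \emph{obeys} a block used by $s$ if $\|\alpha b-\tau\|\le w$ whenever $s$ has a target $\tau$ at a frequency $\alpha$ of that block. We say that $b$ is \emph{labelled for $s$} if it obeys all but at most $2D_0$ of the $D$ blocks used by $s$.
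\end{defn}

The exceptional blocks are allowed because a given frequency may be unsuitable for some $n$. The next lemma shows what the labels achieve.

\begin{lem}\label{balance}
Suppose that $b_1+\dots+b_{h'}=b_1'+\dots+b_{h'}'$ with $1\le h'\le h$, and that each term comes with a class for which it is labelled. After reordering each side there is $p$, $1\le p\le h'$, such that
\begin{itemize}
\item[i)] $b_j$ and $b_j'$ have the same class for $j\le p$;
\item[ii)] $b_j,b_j'\le N_\ell^\eta$ for $j>p$, where $\ell$ is the largest level among the first $p$ pairs.
\end{itemize}
\end{lem}
\begin{proof}
Let $e$ be the largest epoch of a term, and consider the blocks $e-D,\dots,e-1$. For a term of epoch $e'$, discard the blocks $e'$ and $e'+1$, together with the blocks that it uses but does not obey. At most $2h(2D_0+2)<D$ blocks are discarded. Let $i$ be one that remains.

Call a term and its class \emph{active} if the class uses block $i$. Active terms obey this block. An inactive term $b$ has $i\ge e'+2$, so $b\le L_i$ by \eqref{epoch}. Hence $\|\alpha b\|\le1/L_i\le w$ at every frequency of the block, since $r_0$ is large.

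Let $S$ be the set of active classes that occur. For $s\in S$ let $u_s$ be the number of its terms on the left minus the number on the right. Suppose that at some frequency $\alpha$ of the block every $s\in S$ has a target $\tau_s$. Multiplying the relation by $\alpha$ gives
\begin{equation}\label{small}
\Big\|\sum_{s\in S}u_s\tau_s\Big\|\le2hw<\Delta.
\end{equation}

We claim that no team has $2h-1$ or more classes in $S$. Otherwise $h'=h$, and $2h-1$ of the terms belong to different classes of one team. Their signs define a $B_h$-form $u$ with $2h-1$ non-zero coefficients. There are three possibilities for the remaining term.
\begin{itemize}
\item[1.] It is inactive. Take a frequency of the first kind at a site owned by the type of the team. The sum in \eqref{small} is $u\cdot\pi$ for a pattern $\pi$.
\item[2.] It is active and belongs to the $j$-th class of a team of the same type, possibly the same team. At that same frequency the sum is $u'\cdot\pi$, where $u'$ is obtained by changing $u_j$ by $\pm1$. This $u'$ is again a $B_h$-form.
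\item[3.] It is active and belongs to the $j$-th class of a team of another type. By (T1) the first type owns a site $z$ that the second does not own. At the frequency $(z,j)$ the remaining term has target $0$, so the sum is $u\cdot\pi$ for a pattern $\pi$.
\end{itemize}
Each case contradicts \eqref{small}, by the definition of a pattern. This proves the claim.

We may therefore apply (T3) to any $s\in S$, and \eqref{small} gives $\|u_s/(2h)\|<\Delta<1/(2h)$. Since $|u_s|\le h$, we get $u_s=0$. So the active terms can be paired as in i). A term of epoch $e$ is active, so $p\ge1$. Applying \eqref{epoch} to this term gives $L_i\le N_\ell^\eta$, which proves ii).
\end{proof}

The labels cost only a factor $n^{o(1)}$ in measure.

\begin{lem}\label{cheap}
With probability $1$, for every large $n\in\mathcal N$ there is a profile with the following property. For each of the $J_r$ teams with this profile and with the generation $r$ and the level vector of $n$,
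$$\mu_n^*\big(b_j\text{ is labelled for the $j$-th class, for all }j\in[k]\big)\ge2^{-r^{4/5}}.$$
\end{lem}
\begin{proof}
Start with $\nu=\mu_n^*$. We reveal the frequencies in turn and restrict $\nu$ as we go. Every measure to which we apply Lemma \ref{one} will have mass at least $2^{-O(r^{3/4})}$, and will be independent of the frequency in question.

We first treat the frequencies of the first kind, one block at a time. We claim that with conditional probability $1-O(n^{-\delta})$ there is a type all of whose targets of the first kind in the block are met by a set of tuples of mass at least $\kappa_0^{2\Gamma}|\nu|$.

To see this, apply Lemma \ref{one} ii) successively to the $\Gamma$ frequencies. Except with probability $O(n^{-\delta})$ this produces a colouring of all the sites whose patterns are met by mass at least $\kappa_0^\Gamma|\nu|$. By (T2) there is then a type for which the targets at its own two sites are met by at least this mass.

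Separately, for each fixed type, restrict $\nu$ to the tuples meeting the targets at its own two sites. This restriction does not depend on the other frequencies of the block. If its mass is at least $\kappa_0^\Gamma|\nu|$, apply Lemma \ref{one} i) successively to the other frequencies of the first kind. A union bound over the boundedly many types proves the claim.

If such a type exists, we put it in the profile and restrict $\nu$ to the tuples meeting its targets. If not, we record a failure, choose any type and leave $\nu$ unchanged. After $D$ blocks the profile is complete.

Now fix one of the $J_r$ teams with this profile. For each frequency of the second kind we apply Lemma \ref{one} i) and restrict to the tuples meeting the targets of this team. If the conclusion of the lemma does not hold, we record a failure and leave the measure unchanged.

Each of the two phases has $O(r^{3/4})$ steps, and each step fails with conditional probability $O(n^{-\delta})$. So a phase has more than $D_0$ failures with probability at most $n^{-\delta D_0+o(1)}\le n^{-2+o(1)}$. If neither phase does, the entries of the surviving tuples are labelled. Since $J_r=n^{o(1)}$, a union bound and the Borel--Cantelli lemma finish the proof.
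\end{proof}

\subsection{The random translations}
Let $\theta_2,\theta_3,\dots$ be independent and uniform in $\T$. For $b\in H_\ell$ write $\theta b=(\theta_2b,\dots,\theta_\ell b)$. This map takes $H_\ell$ to a torus in which we can compare it with $G_\ell$, in the spirit of Ruzsa's modelling lemma \cite{Ru2}. Put
$$U_\ell=\Big\{x\in\T^{\ell-1}:\ \|x_j\|<\frac1{2hq_j}\text{ for }2\le j\le\ell\Big\}.$$
The sets $y+U_\ell$ with $y\in G_\ell$ are disjoint, and their union has measure $h^{1-\ell}$. By Lemma \ref{E2} there is a constant $C_0$ such that, with probability $1$, for all large $\ell$,
\begin{equation}\label{cell}
|\{b\in H_\ell:\ \theta b\in x+U_\ell\}|\le2^{C_0\ell}\qquad\text{for all }x\in\T^{\ell-1}.
\end{equation}

The \emph{data} of a class $s$ of level $\ell$ are a point $\sigma_s\in\T^{\ell-1}$, an ordering of $H_\ell$, and an element $g_s\in G_\ell$. They are chosen uniformly, independently of each other and of everything else. For $y\in G_\ell$, the \emph{leader} $b_s(y)$ is the first $b\in H_\ell$ in this ordering with $\theta b\in\sigma_s+y+U_\ell$, if there is one. For $f\in X_s$ we put
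$$b(f)=b_s(g_s+\lambda(f))$$
when this leader exists. If $f$ and $f'$ lie in the same set $X_s$, the translations cancel and we have
\begin{equation}\label{diff}
\big\|\theta_j(b(f)-b(f'))-\lambda_j(f)+\lambda_j(f')\big\|<\frac1{hq_j},\qquad2\le j\le\ell.
\end{equation}

\begin{defn}
A \emph{deletion rule} $Z$ assigns to each $b\in H_\ell$ a set $Z_\ell(b)\subset X_\ell$, determined by $\theta$ and the data of the classes of level less than $\ell$. We let $A_Z\subset H$ be the set of all $b(f)$, where $s$ is any class and $f\in X_s$, such that
$$b(f)\text{ is labelled for }s\qquad\text{and}\qquad f\notin Z_\ell(b(f)).$$
Here $\ell$ is the level of $s$. We call $b\in H_\ell$ \emph{heavy} if $|Z_\ell(b)|>|X_s|/2$ for some class $s$ of level $\ell$.
\end{defn}

\begin{prop}\label{hit}
Let $Z$ be a deletion rule, and let $\Omega_n$ be the set of tuples in the support of $\mu_n^*$ that have a heavy entry. Suppose that for all large $n\in\mathcal N$:
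\begin{itemize}
\item[i)] $\Omega_n$ is determined by $\theta$ and the data of the classes whose level is smaller than every entry of the level vector of $n$;
\item[ii)] $\mu_n(\Omega_n)\le n^{-\delta'}$, for a constant $\delta'>0$.
\end{itemize}
Then with probability $1$ we have $\mu_n(A_Z^k)>0$ for all large $n\in\mathcal N$.
\end{prop}

The proof finds the entries of a tuple one at a time. Fix a team, with classes $s_1,\dots,s_k$ of levels $\ell_1,\dots,\ell_k$, and put
$$K_j=\frac{|G_{\ell_j}|}{|X_{s_j}|^2}\max_{\chi\ne1}\Big|\sum_{f\in X_{s_j}}\chi(\lambda(f))\Big|^2.$$
Lemma \ref{split} gives $K_j\le N_{\ell_j}^{(1-c)\beta_1+o(1)}$. Let $V\subset[k]$ and let $\nu$ be a measure on $\prod_{j\in V}H_{\ell_j}$. Write $\nu_I$ for its marginal on the coordinates in $I$, so that $\nu_\emptyset$ is the number $|\nu|$. Define
$$\Psi(\nu)=\sum_{I\subset V}\|\nu_I\|_2^2\prod_{j\in I}K_j.$$
This quantity is increasing in $\nu$ and is at least $|\nu|^2$. We call $\nu$ \emph{$T$-flat} if $\nu\ne0$ and $\Psi(\nu)\le T|\nu|^2$.

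\begin{lem}\label{step}
Let $j\in V$, $s=s_j$ and $\ell=\ell_j$. Fix $\theta$ satisfying \eqref{cell}, fix the sets $Z_\ell(b)$, and put $\rho=h^{-\ell}2^{-C_0\ell}$. Let $\nu$ be $T$-flat and supported on tuples whose $j$-th entry is not heavy. For tuples $b'$ indexed by $V\setminus\{j\}$ put
$$\nu'(b')=\sum_f\nu(b(f),b'),$$
where $f\in X_s$ runs over the polynomials for which $b(f)$ exists and $f\notin Z_\ell(b(f))$. Then $\nu'$ is $2^{13}\rho^{-4}T^2$-flat with probability at least $\rho^3/(256T)$ over the data of $s$.
\end{lem}
\begin{proof}
First choose $\sigma_s$ and the ordering. Let $\nu^\flat$ be the restriction of $\nu$ to the tuples whose $j$-th entry is a leader. By \eqref{cell}, each $b\in H_\ell$ is a leader with probability at least $\rho$. Since $|\nu^\flat|\le|\nu|$, it follows that $|\nu^\flat|\ge\rho|\nu|/2$ with probability at least $\rho/2$. Assume this. Then $\nu^\flat$ is $T_1$-flat, with $T_1=4T/\rho^2$. We identify the leader $b_s(y)$ with $y$, and so regard the $j$-th coordinate of $\nu^\flat$ as an element of $G_\ell$.

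Now choose $g_s$, and put $\varrho=|X_s|/|G_\ell|$. For any function $v:G_\ell\to[0,\infty)$, Parseval's identity gives
$$\E\Big(\sum_{f\in X_s}v(g_s+\lambda(f))\Big)^2\le\varrho^2\Big(\Big(\sum_yv(y)\Big)^2+K_j\sum_yv(y)^2\Big).$$
For $I\subset V\setminus\{j\}$ apply this to $v(y)=\nu^\flat_{I\cup\{j\}}(y,b_I)$. Sum over $b_I$, multiply by $\prod_{i\in I}K_i$ and sum over $I$. With $Y=\varrho|\nu^\flat|$ we obtain
$$\E|\nu'|^2\le\E\Psi(\nu')\le\varrho^2\Psi(\nu^\flat)\le T_1Y^2.$$

For a leader $b$ that is not heavy, at least half of the polynomials in $X_s$ lie outside $Z_\ell(b)$. Each of them satisfies $b(f)=b$ with probability $1/|G_\ell|$. Hence $\E|\nu'|\ge Y/2$. The Paley--Zygmund and Markov inequalities give
$$\Po(|\nu'|\ge Y/4)\ge\frac1{16T_1},\qquad\Po(\Psi(\nu')>32T_1^2Y^2)\le\frac1{32T_1}.$$
So $\nu'$ is $512T_1^2$-flat with probability at least $1/(32T_1)$ over $g_s$. Multiplying by $\rho/2$ gives the result.
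\end{proof}

\begin{proof}[Proof of Proposition \ref{hit}]
Fix a large $n$, of generation $r$ and level vector $(\ell_1,\dots,\ell_k)$. Condition on the frequencies, on $\theta$, and on the data of the classes of level less than $\min_j\ell_j$. We assume that the conclusion of Lemma \ref{cheap} holds for $n$ and that \eqref{cell} holds at the levels $\ell_j$. With probability $1$ this excludes only finitely many $n$.

For each of the $J_r$ teams given by Lemma \ref{cheap}, let $\nu$ be the restriction of $\mu_n^*$ to the labelled tuples outside $\Omega_n$. Then $|\nu|\ge n^{-o(1)}$. For $I\ne\emptyset$, condition (S) and \eqref{par} give
$$\|\nu_I\|_2^2\prod_{j\in I}K_j\le|\nu|\prod_{j\in I}N_{\ell_j}^{(1-c)\beta_1-\gamma+o(1)}=o(|\nu|^2).$$
So $\nu$ is $2$-flat.

Reveal the data of all remaining classes one at a time, in order of level. The sets $Z_\ell(b)$ are known before any class of level $\ell$ is revealed. When we reach a class of one of our teams, we apply Lemma \ref{step} to the current measure of that team. If the stated flatness holds, we replace the measure by $\nu'$. Otherwise the team is eliminated.

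A team takes at most $k$ steps, and $\rho\ge2^{-O(\sqrt r)}$ at each of them. So $T$ remains at most $2^{O(\sqrt r)}$, and each step succeeds with conditional probability at least some $\rho_1\ge2^{-O(\sqrt r)}$. If a team survives all $k$ steps, its last measure is a positive number. This means that some tuple in the support of $\mu_n$ has all its entries in $A_Z$.

Consider the product of $1-\rho_1^i$ over the teams not yet eliminated, where $i$ is the number of steps that the team has still to take. This product is a supermartingale. Its final value is $1$ if all teams are eliminated and $0$ otherwise. Hence all teams are eliminated with probability at most
$$(1-\rho_1^k)^{J_r}\le\exp\big(-2^{r^{3/4}-O(\sqrt r)}\big)\le n^{-2}.$$
The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{The transference principle and $B_h$ bases}
\subsection{Strategy of the proof}
In view of Proposition \ref{hit}, it remains to find a small deletion rule that destroys all repeated sums. A rule at level $\ell$ is not allowed to look at the data of that level. We therefore describe a repeated sum in terms of the polynomials and the lower levels only.

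\begin{defn}\label{coll}
A \emph{collision of level $\ell$} consists of $p$ pairs $(f_i,f_i')$, where $1\le p\le h$, and an integer $d_0$, subject to the following conditions.
\begin{itemize}
\item[i)] The polynomials $f_i$ and $f_i'$ lie in the same set $X_s$, of level $\ell_i$, and $\ell_1\le\dots\le\ell_p=\ell$. No $f_i$ is equal to any $f_{i'}'$.
\item[ii)] We have $|d_0|\le hN_\ell^\eta$, and $d_0=0$ if $p=h$.
\item[iii)] The integers $b(f_i)$ and $b(f_i')$ exist whenever $\ell_i<\ell$. For $2\le j\le\ell$ the integer $d_j=d_0+\sum_{\ell_i<j}(b(f_i)-b(f_i'))$ satisfies
\begin{equation}\label{stair}
\Big\|\theta_jd_j+\sum_{\ell_i\ge j}(\lambda_j(f_i)-\lambda_j(f_i'))\Big\|<\frac1{q_j}.
\end{equation}
\item[iv)] We have $d_j\ne0$ for $\ell_1<j\le\ell$.
\end{itemize}
\end{defn}

Suppose that $d_0=0$. For $j\le\ell_1$ the expression in \eqref{stair} is a multiple of $1/q_j$, so it vanishes in $\T$. The products $f_1\cdots f_p$ and $f_1'\cdots f_p'$ are distinct by unique factorization. Therefore
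\begin{equation}\label{cong}
f_1\cdots f_p\equiv f_1'\cdots f_p'\pmod{M_{\ell_1}},\qquad a_{\ell_1}+\dots+a_{\ell_p}\ge m_{\ell_1}.
\end{equation}

\begin{lem}\label{rel}
If $A_Z$ is not a $B_h$ sequence, there is a collision, of some level $\ell$, for which all $b(f_i)$ and $b(f_i')$ exist, $f_p\notin Z_\ell(b(f_p))$, and
\begin{equation}\label{exact}
d_0+\sum_{i=1}^p(b(f_i)-b(f_i'))=0.
\end{equation}
\end{lem}
\begin{proof}
For each element of $A_Z$ fix one polynomial $f$ that puts it in $A_Z$. Take a repeated sum and cancel the common terms. The two sides then have no polynomial in common. Lemma \ref{balance} gives \eqref{exact}, where $d_0$ collects the unpaired terms, and conditions i) and ii) hold.

If $d_j=0$ for some $j\in(\ell_1,\ell]$, take the largest such $j$, discard the pairs of level less than $j$, and replace $d_0$ by $0$. This preserves \eqref{exact}, i) and ii), and it ensures iv). Finally, multiply \eqref{exact} by $\theta_j$ and apply \eqref{diff} to the at most $h$ pairs with $\ell_i\ge j$. This gives \eqref{stair}.
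\end{proof}

\subsection{Proof of Theorem \ref{main}}
Decreasing $\gamma$ weakens (S), so we may assume that $(1-c_h)\beta<\gamma<\beta$. Choose $c<c_h$ and $\beta_1>\beta$ so that \eqref{par} holds.

For every $b\in H_\ell$ let $Z_\ell(b)=Z_\ell$ be the set of polynomials that occur as $f_p$ in a collision of level $\ell$. This is a deletion rule, and $A_Z$ is a $B_h$ sequence by Lemma \ref{rel}.

Lemma \ref{E3} gives $\E|Z_\ell|\ll Q_\ell^{c'}$ for some $c'<c$. By Lemma \ref{split}, Markov's inequality and the Borel--Cantelli lemma, with probability $1$ we have
\begin{equation}\label{light}
|Z_\ell|\le|X_s|/2\qquad\text{for all classes $s$ of level }\ell
\end{equation}
at all but finitely many levels. Put $Z_\ell^*=Z_\ell$ if \eqref{light} holds, and $Z_\ell^*=\emptyset$ otherwise. The rule $Z^*$ has no heavy elements, so Proposition \ref{hit} applies to it. With probability $1$ the sets $A_Z$ and $A_{Z^*}$ differ in finitely many elements. The tuples in the support of $\mu_n$ have entries at least $n^\varepsilon$, so $\mu_n(A_Z^k)>0$ for all large $n\in\mathcal N$. \qed

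\subsection{Proof of Theorem \ref{sub}}
Put $\gamma=\kappa/k>(1-c_h)\beta$. Since $c_h<1/(k-1)$, we have
\begin{equation}\label{ineq}
(k-1-i)\beta<(k-i)\gamma,\qquad1\le i\le k-1.
\end{equation}
Consider the uniform measure on $E_n$, for $n$ large. Each tuple has mass at most $n^{-k\gamma}$. Prescribing $i$ entries, where $1\le i<k$, leaves at most $H(n)^{k-1-i}$ tuples. By \eqref{ineq} their mass is at most $n^{-i\gamma}$. All entries are at most $n$, so (S) holds.

Since $k>h$, no $B_h$-form is proportional to $b_1+\dots+b_k$. So at most $H(n)^{k-2}$ tuples of $E_n$ satisfy $u\cdot b=v$, and (N) follows from \eqref{ineq} with $i=1$.

The tuples with an entry below $n^\varepsilon$ have mass at most $kn^{\varepsilon-\gamma}$, which is $o(1)$ for small $\varepsilon$. After removing them and renormalizing we have a $\gamma$-admissible family, and Theorem \ref{main} applies. \qed

\subsection{Proof of Corollary \ref{frac}}
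The hypothesis implies $k\ge2h-1$. Take $H=\N$ and $\gamma=1-1/(k-1+\omega)>1-c_h$. Choose $b_1,\dots,b_{k-2}$ in $[n/(4k),n/(2k)]$ and $b_k$ in $[n^\omega/2,n^\omega]$, uniformly and independently. Let $b_{k-1}$ complete the sum to $n$, and let $\mu_n$ be the law of this tuple.

If $I$ does not contain $[k-1]$, the probability in (S) is $O(\prod_{j\in I}y_j^{-1})$. If it does, the whole tuple is determined, and the probability is
$$O(n^{-(k-2+\omega)})=O(n^{-\gamma(k-1+\omega)}).$$
In both cases (S) holds. After we eliminate $b_{k-1}$, a $B_h$-form becomes a non-constant affine function of the independent variables. It therefore takes each value with probability $O(n^{-\omega})$. So (N) holds and Theorem \ref{main} applies. \qed

\section{Sidon bases in regular and random sequences}
\subsection{Strategy of the proof of Theorem \ref{reg}}
Here $h=2$ and $k=3$. The rule in \S4 deletes $f_p$ without asking whether its partner $b(f_p')$ could belong to $H$. For sparse $H$ this is wasteful, and we now let the rule depend on the integer $b(f_p)$.

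Summing the hypothesis on $b+b'=d$ over $d\le2x$ gives $H(x)\le x^{\beta+o(1)}$. Put
$$c_0=\frac1{3\beta}\in\Big(\frac13,\frac12\Big),\qquad\xi=\frac{(1-\beta)(3\beta-2)}{3\beta-1}>0.$$
A direct calculation shows that
$$(1-c_0)\beta=\beta-\frac13,\qquad2\beta-1+\beta\,\frac{c_0(3c_0-1)}{1-c_0}=\beta-\xi.$$
So we can choose $c\in(c_0,1/2)$, and then $\beta_1>\beta$, such that
\begin{equation}\label{par2}
(1-c)\beta_1<\beta-\frac13,\qquad2\beta-1+\beta_1\frac{c(3c-1)}{1-c}<\beta-\frac\xi2.
\end{equation}
Take $0<\zeta<\xi/4$ so small that $c/(1-c)<1-\zeta$ and that $\gamma=\beta-1/3-\zeta$ satisfies \eqref{par}.

\subsection{The measures}
Prescribing one entry of a triple in $H^3$ with sum $n$ leaves at most $n^{2\beta-1+o(1)}$ triples. So only $o(r_H(n))$ triples have an entry below $n^{1-\zeta}$. Divide the other triples into $\lfloor n^\zeta\rfloor$ parts of nearly equal size. Let $\mu_{n^2+i}$ be the uniform measure on the $i$-th part.

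For each of these measures, a single triple has mass at most $n^{-(3\beta-1-\zeta)+o(1)}\le n^{-3\gamma}$. Also
\begin{equation}\label{marg}
\mu_{n^2+i}(b_j=y)\le n^{\zeta-\beta+o(1)}\le n^{-\gamma}.
\end{equation}
Two entries determine the third, so (S) holds. An equation $u\cdot b=v$ given by a $B_2$-form leaves at most $H(n)$ triples, of total mass at most $n^{1-2\beta+\zeta+o(1)}$. So (N) holds too, and the family is $\gamma$-admissible. We apply the construction of \S3 to it.

\subsection{End of the proof of Theorem \ref{reg}}
Let $\mathcal D_\ell$ be the set of non-zero integers $d$ such that either $|d|\le2N_\ell^\eta$, or $d=b(f)-b(f')$ with $f$ and $f'$ in the same set $X_s$, of a level $\ell'$ satisfying $m_{\ell'}\le cm_\ell/(1-c)$. Since $c>1/3$ and $N_\ell^\eta\le Q_\ell^{c/2}$, we have
$$|\mathcal D_\ell|\le Q_\ell^{2c^2/(1-c)+o(1)}.$$
For $b\in H_\ell$, let $Z_\ell(b)$ be the set of $f\in X_\ell$ for which there are $d\in\mathcal D_\ell$ and $f'\in X_\ell\setminus\{f\}$ with $b-d\in H_\ell$ and
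\begin{equation}\label{rule}
\|\theta_jd-\lambda_j(f)+\lambda_j(f')\|<\frac1{2q_j},\qquad2\le j\le\ell.
\end{equation}
This is a deletion rule, because $c/(1-c)<1$.

We first check that $A_Z$ is a Sidon sequence. If it is not, take the collision given by Lemma \ref{rel} and put $d=b(f_p)-b(f_p')$. We have $\lambda(f_p)\ne\lambda(f_p')$ because $a_\ell<m_\ell$, so the two leaders are different and $d\ne0$. If $p=1$, then $d=-d_0\in\mathcal D_\ell$. If $p=2$, then $d=b(f_1')-b(f_1)$, and \eqref{cong} gives $m_{\ell_1}\le cm_\ell/(1-c)$. So again $d\in\mathcal D_\ell$. In both cases \eqref{diff} shows that $f_p\in Z_\ell(b(f_p))$, which is a contradiction.

Next we count the heavy elements. For a given $d$, condition \eqref{rule} determines $\lambda(f)-\lambda(f')$. Since $2a_\ell<m_\ell$ and $f\ne f'$, unique factorization shows that it determines the pair $(f,f')$. The hypothesis on $b-b'=d$ therefore gives
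$$\sum_{b\in H_\ell}|Z_\ell(b)|\le|\mathcal D_\ell|N_\ell^{2\beta-1+o(1)}.$$
A heavy element contributes at least $Q_\ell^{c-o(1)}$ to this sum. Since $2c^2/(1-c)-c=c(3c-1)/(1-c)$, it follows from \eqref{par2} that $H_\ell$ has at most $N_\ell^{\beta-\xi/2}$ heavy elements when $\ell$ is large. By \eqref{marg},
$$\mu_{n^2+i}(\Omega_{n^2+i})\le n^{\zeta-\xi/2+o(1)}\le n^{-\xi/4}.$$

The set $\Omega_{n^2+i}$ depends only on $\theta$ and on levels $\ell'$ with $N_{\ell'}\le n^{c/(1-c)+o(1)}<n^{1-\zeta}$. These levels are smaller than those of all the entries. So both hypotheses of Proposition \ref{hit} hold. With probability $1$, for all large $n$ the Sidon sequence $A_Z$ contains a triple from each of the $\lfloor n^\zeta\rfloor$ parts. \qed

\subsection{Proof of Corollary \ref{random}}
If $\gamma<1/3$, Lemma \ref{E4} shows that a random sequence in $\mathcal S(\gamma)$ satisfies the hypotheses of Theorem \ref{reg} with $\beta=1-\gamma$, with probability $1$.

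For $\gamma\ge1/3$, Kohayakawa, Lee, Moreira and R\"odl \cite{KLMR} proved that with probability $1$ every Sidon subsequence $A$ of the random sequence satisfies $A(x)\le x^{1/3+o(1)}$ (see also \cite[\S1]{FRS}). Then $\sum_{n\le x}r_A(n)\le x^{1+o(1)}$, which rules out $r_A(n)\gg n^\zeta$. \qed

\section{Expected values}
\subsection{The frequencies}
\begin{lem}\label{E1}
Let $\nu$ and $\alpha$ be as in Lemma \ref{one}, and let $u$ be a fixed vector as in Lemma \ref{anti}. Then $\E|\widehat\nu(\alpha u)|^2\ll n^{-\varepsilon_1/2}$.
\end{lem}
\begin{proof}
For a non-zero integer $v$ we have $|\E e^{2\pi i\alpha v}|\le L^2/|v|$. By Lemma \ref{anti}, the pairs $(b,b')$ with $u\cdot(b-b')=v$ have mass $O(n^{-\varepsilon_1})$ under $\nu\times\nu$. Only values $v=O(n^{1/\varepsilon})$ occur. Expanding the square, we get
$$\E|\widehat\nu(\alpha u)|^2\ll n^{-\varepsilon_1}L^2\log n.$$
Finally $L^2\le2^{2r/R}\ll n^{\varepsilon_1/4}$.
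\end{proof}

\subsection{Crowded cells}
The next argument is modelled on the estimate of the largest bucket in linear hashing \cite{ADMPT}.
\begin{lem}\label{E2}
There is a constant $C_0$ such that, with probability $1$, \eqref{cell} holds for all large $\ell$.
\end{lem}
\begin{proof}
Fix an integer $p$ with $(p+1)\beta/\beta_1-p<-1$. Call $(b_0,\dots,b_p)$ \emph{free} if the equation $\sum_{i=1}^pu_i(b_i-b_0)=0$ has no non-zero integer solution with all $|u_i|<2^\ell$. Every set with more than $2^{(\ell+1)p}$ elements contains a free tuple. Indeed, if we choose the entries in turn, at most $2^{(\ell+1)i}$ values are forbidden for $b_i$.

If all the points $\theta b_i$ lie in one translate of $U_\ell$, then $\|\theta_j(b_i-b_0)\|\le1/(2q_j)$ for all $i$ and $j$. The Fej\'er kernel
$$F_q(x)=\sum_{|u|<q}\Big(1-\frac{|u|}q\Big)e^{2\pi iux}$$
is non-negative, and it is at least $q/3$ for $\|x\|\le1/(2q)$. For a free tuple we have $\E\prod_{i=1}^pF_{q_j}(\theta_j(b_i-b_0))=1$. So the condition on $\theta_j$ holds with probability at most $(3/q_j)^p$.

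The expected number of free tuples from $H_\ell$ that lie in one translate is therefore at most
$$|H_\ell|^{p+1}\big(3^\ell/|G_\ell|\big)^p\le Q_\ell^{(p+1)\beta/\beta_1-p+o(1)}\le Q_\ell^{-1}.$$
The Borel--Cantelli lemma gives the result with $C_0=2p$.
\end{proof}

\subsection{Collisions}
\begin{lem}\label{E3}
If $c<c_h$, the expected number of collisions of level $\ell$ is $O(Q_\ell^{c'})$ for some $c'<c$.
\end{lem}
\begin{proof}
Fix the polynomials and $d_0$. Condition on the data of all classes, and reveal $\theta_2,\theta_3,\dots$ in order. The integer $d_j$, and the existence of the leaders in its definition, are determined before $\theta_j$ is revealed. If $d_j\ne0$, then $\theta_jd_j$ is uniform in $\T$, so \eqref{stair} holds with conditional probability at most $2/q_j$.

\emph{Case 1: $d_0\ne0$.} Here $p\le h-1$, so there are at most $Q_\ell^{c/2+(2h-2)c+o(1)}$ choices of $d_0$ and the polynomials. All the $d_j$ must be non-zero, so each choice is a collision with probability at most $2^\ell/|G_\ell|=Q_\ell^{-1+o(1)}$. Since $(2h-2)c<1$, the contribution is $O(Q_\ell^{c/2})$.

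\emph{Case 2: $d_0=0$.} Fix $p$ and the levels, in one of $O(\ell^h)$ ways, and put $a=a_{\ell_1}+\dots+a_{\ell_p}$. By \eqref{cong} we may assume that $a\ge m_{\ell_1}$. Then
$$a\le cm_{\ell_1}+(h-1)cm_\ell\le ca+(h-1)cm_\ell,\qquad\text{so}\qquad a\le\frac{(h-1)c}{1-c}\,m_\ell.$$
There are at most $2^a$ choices for $(f_1,\dots,f_p)$. The congruence in \eqref{cong} leaves $2^{a-m_{\ell_1}}$ choices for the product $f_1'\cdots f_p'$. Each of them comes from at most $h!$ tuples. By condition iv) of Definition \ref{coll}, each choice is a collision with probability at most
$$\prod_{\ell_1<j\le\ell}\frac2{q_j}\le2^{m_{\ell_1}}Q_\ell^{-1+o(1)}.$$
The contribution is therefore at most
$$2^{2a}Q_\ell^{-1+o(1)}\le Q_\ell^{\frac{2(h-1)c}{1-c}-1+o(1)}.$$
The number $\frac{2(h-1)c}{1-c}-1$ is less than $c$ exactly when $c^2+2(h-1)c<1$, that is, when $c<c_h$.
\end{proof}

\subsection{Expected values in $\mathcal S(\gamma)$}
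\begin{lem}\label{E4}
Let $0<\gamma<1/3$. With probability $1$, a random sequence $H$ in $\mathcal S(\gamma)$ satisfies the hypotheses of Theorem \ref{reg} with $\beta=1-\gamma$.
\end{lem}
\begin{proof}
Let $1\le d\le2x$. The expected numbers of solutions of $b+b'=d$ and of $b-b'=d$ in $H\cap[1,x]$ are both $O(x^{1-2\gamma})$. In the first equation, different unordered pairs are disjoint, so they occur independently. In the second, the pairs split into two families of disjoint pairs, according to the parity of $\lfloor b'/d\rfloor$. Chernoff's inequality shows that both counts are $O(x^{1-2\gamma})$, except with probability $O(x^{-3})$. This is summable over all integers $x$ and all $d\le2x$.

Now count the sets $\{b_1,b_2,b_3\}\subset H$ of three distinct integers, each at least $n/4$, with sum $n$. The expected number $\mathcal E$ has order $n^{2-3\gamma}$. Two different such sets share at most one element. So the expected number of intersecting pairs is $O(n^{3-5\gamma})=O(\mathcal E^2n^{\gamma-1})$. By Janson's inequality \cite[Chapter 8]{AS}, the count is less than $\mathcal E/2$ with probability at most $\exp(-n^{1-\gamma-o(1)})$. The Borel--Cantelli lemma gives $r_H(n)\gg n^{2-3\gamma}=n^{3\beta-1}$ with probability $1$.
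\end{proof}

\end{document}
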